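\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kb}{\overline K}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\LL}{\mathfrak L}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\h}{\mathsf h}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\End}{End}

\title{On the Classification of Quad Equations\\ with a Volterra-Type Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
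We classify, up to transformations, the autonomous lattice equations
$u_{1,1}=F(u_{0,0},u_{1,0},u_{0,1})$ which admit an autonomous three-point generalized symmetry in one lattice direction. No ansatz is imposed on $F$ or on the symmetry. We prove that such an equation has a first integral, or is linearizable by a B\"acklund transformation, or is mapped by a Miura transformation onto the quotient-difference scheme (the discrete Toda lattice), or is point equivalent to Adler's equation (Q4). In the third case the symmetry is mapped onto the Volterra equation. The proof reconstructs the loop algebra of $\sll$ and the spectral curve from the single symmetry.
\end{abstract}

\section{Introduction}

Lists of integrable equations tend to be long, but they become short once transformations are taken into account. The integrable equations $u_t=u_{xxx}+f(u,u_x,u_{xx})$ reduce by differential substitutions to a linear equation, to the Korteweg--de Vries equation or to the Krichever--Novikov equation \cite{ssy}. The nonlinear equations in Yamilov's list of Volterra-type lattices reduce in the same way to the Volterra and Toda lattices and to the discrete Krichever--Novikov (YdKN) equation \cite{y06}.

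For equations on the square lattice the known classifications start from an ansatz. Adler, Bobenko and Suris (ABS) classified affine linear equations which are consistent around a cube, under further assumptions \cite{abs,abs1}. Their list is headed by Adler's equation (Q4) \cite{adler}. Levi, Petrera, Scimiterna and Yamilov \cite{lpsy} observed that the ABS equations are B\"acklund transformations of YdKN equations, and that for all of them except (Q4) this symmetry has a Miura transformation to the Volterra equation.

Levi and Yamilov \cite{ly} then took the existence of such symmetries as a criterion of integrability for equations of arbitrary form. They derived necessary conditions, but no classification. Further conditions were found in \cite{mwx}. The classification problem has been solved for a twelve-parameter family of affine linear equations \cite{gy12}, and quad equations have been sought for symmetries prescribed in advance \cite{gy14,ggy}. The affine linear ansatz is a real restriction, since the multi-quadratic equations of \cite{an} also have three-point symmetries \cite{kol}.

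Here we solve the problem, up to transformations, for autonomous equations without first integrals. The pattern found in \cite{lpsy} turns out to be universal. If an equation has one autonomous three-point symmetry and is not linearizable, then either it is (Q4), or it is a modification of one fixed system, the quotient-difference (qd) scheme of Rutishauser \cite{rut}. We do not assume a second symmetry, conservation laws, a Lax pair or consistency around a cube, and we use neither Yamilov's list nor the ABS list.

Several ideas in the proof come from elsewhere. Our vector fields supported on half-planes are relatives of Habibullin's characteristic vector fields \cite{hab}, and we lift them to coverings as one lifts stable foliations in rigidity theory \cite{ks}. Jordan structures were linked to integrable lattices in \cite{sy}. Recovering a curve from a subalgebra of a loop algebra is a method of Ostapenko and Abedin, see \cite{abedin}. For B\"acklund transformations as modifications of bundles see \cite{loz}.

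Section~\ref{s2} fixes the setting and states the theorem. In Section~\ref{s3} we attach a Lie algebra to the symmetry and show that it is either nilpotent or of affine type. Section~\ref{s4} linearizes the equation in the first case. In the second case we construct the spectral curve in Section~\ref{s5}, and the transformations to the qd scheme and to (Q4) in Section~\ref{s6}. Section~\ref{s7} contains final remarks.

\section{A short review of quad equations and their symmetries}\label{s2}

Let $T$ and $S$ be the shifts in $n$ and $m$, and put $u_{n,m}=T^nS^mu$. We consider an autonomous equation
\begin{equation}\label{quad}
u_{1,1}=F(u_{0,0},u_{1,0},u_{0,1}).
\end{equation}
As is customary in the symmetry approach, we work in a field $K$ of functions of the dynamical variables $u_{n,0}$, $u_{0,m}$. We use only the following properties.
\begin{itemize}\itemsep=0pt
\item $K$ contains $\C$ and $u$, and $T$, $S$ are commuting $\C$-automorphisms of $K$.
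\item $K$ has commuting partial derivatives with respect to the dynamical variables. Each $g\in K$ has finitely many nonzero derivatives, and it has none exactly when $g\in\C$.
\item The shifts act semilinearly on the $K$-space $\Omega$ with basis $du_{n,0}$, $du_{0,m}$, and they commute with $d$.
\item $du_{1,1}$ is a combination of $du_{0,0}$, $du_{1,0}$, $du_{0,1}$ with three nonzero coefficients.
\end{itemize}
For an affine linear equation one can take rational functions, but algebraic and transcendental functions are allowed as well. We write $\Kb$ for the algebraic closure of $K$, and $K_0$ for the subfield of functions which depend only on the row $m=0$.

A \emph{vector field} on an extension $P\supset K$ is a derivation of $P$ whose restriction to $K$ is given by a $K$-linear map $\Omega\to P$. Such maps are the $P$-valued solutions of the linearized equation. A \emph{three-point symmetry} is a vector field $D$ on $K$ which commutes with $T$ and $S$ and has the form
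\begin{equation}\label{sym}
Du_{0,0}=f(u_{1,0},u_{0,0},u_{-1,0}),\qquad f_1f_{-1}\ne0,\qquad f_i=\partial f/\partial u_{i,0}.
\end{equation}
In other words, \eqref{quad} is a B\"acklund transformation of the Volterra-type equation \eqref{sym}.

We say that \eqref{quad} has a \emph{first integral} if some nonzero $\omega\in\Omega$ satisfies $T\omega\in K\omega$ or $S\omega\in K\omega$. This is the infinitesimal form of a relation $TI=\Phi(I)$ or $SI=\Phi(I)$. It allows for integrals which depend explicitly on $n$ or $m$, as happens for Darboux integrable equations \cite{gy12}.

\begin{lemma}\label{noint}
Suppose that \eqref{quad} has no first integral.
\begin{enumerate}\itemsep=0pt
\item[(a)] An element of $K$ fixed by $T$ or by $S$ belongs to $\C$.
\item[(b)] If $\Omega_{<a}$ is the span of the $du_{n,m}$ with $n<a$, then $\bigcap_a\Omega_{<a}=0$. The same holds for rows.
\item[(c)] Let $T$, $S$ be extended to commuting automorphisms of $P\supset K$. Every nonzero subspace of $P\otimes\Omega$ invariant under both shifts has finite codimension.
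\end{enumerate}
\end{lemma}

\begin{proof}
For (a) take differentials. The intersection in (b) is invariant under the shifts and meets the span of one row trivially. If it is nonzero, take the least $M$ for which it meets the span of the rows $0,\dots,M$. Each new row adds one dimension, so we obtain a $T$-invariant line. This is a first integral.

By (b), a form $\omega\ne0$ has a well defined last column and last row. Hence $S^j\omega$ $(0\le j\le M)$ and $T^i\omega$ $(1\le i\le N)$ are independent. They lie in the span of the differentials on a rectangle, which has dimension $N+M+O(1)$. This gives (c).
\end{proof}

\subsection{The classification theorem}

The two canonical systems are the qd scheme
\begin{equation}\label{qd}
\begin{aligned}
z_{n,m}+z_{n+1,m}&=z_{n,m+1}+z_{n+1,m+1},&& n+m\ \text{even},\\
z_{n,m}\,z_{n+1,m}&=z_{n,m+1}\,z_{n+1,m+1},&& n+m\ \text{odd},
\end{aligned}
\end{equation}
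and equation (Q4) in the Jacobi form \cite{hiet}, with modulus $\kappa$, $\kappa^2\ne0,1$:
\begin{multline}\label{Q4}
\sn\alpha\,(w_{0,0}w_{1,0}+w_{0,1}w_{1,1})-\sn\beta\,(w_{0,0}w_{0,1}+w_{1,0}w_{1,1})
-\sn(\alpha-\beta)(w_{0,0}w_{1,1}+w_{1,0}w_{0,1})\\
+\kappa\sn\alpha\sn\beta\sn(\alpha-\beta)\,(1+w_{0,0}w_{1,0}w_{0,1}w_{1,1})=0 .
\end{multline}

We also need a definition of linearizability. A \emph{covering} of \eqref{quad} is a field $\widetilde K\supset K$ with commuting extensions of $T$, $S$ and a shift invariant Lie algebra $L$ of vector fields. For $g\in\widetilde K$ let $dg$ be the functional $\eta\mapsto\eta(g)$ on $L$, and let $\widetilde\Omega$ be the $\widetilde K$-span of all $dg$. We require that $\widetilde K\otimes\Omega$ embeds in $\widetilde\Omega$ with finite codimension. Thus $u$ remains a general solution, and only finitely many nonlocal variables are added. Elements with $dg=0$ are called \emph{constants}. They play the role of functions of $n$, $m$ alone.

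We call \eqref{quad} \emph{linearizable} if some covering contains an element $w$ such that
\begin{equation}\label{lin}
w_{1,1}=c_1w_{0,1}+c_2w_{1,0}+c_3w_{0,0}
\end{equation}
with nonzero constants $c_i$, and the $dw_{n,m}$ span a subspace of finite codimension in $\widetilde\Omega$. This is a B\"acklund transformation between \eqref{quad} and a linear equation.

\begin{theorem}\label{main}
Suppose that equation \eqref{quad} has a three-point symmetry \eqref{sym} and no first integral. Then one of the following holds.
\begin{enumerate}
\item[(i)] The equation is linearizable.
\item[(ii)] There are a monic polynomial $\Phi\in K[z]$ and roots $z_{n,m}\in\Kb$ of $T^nS^m\Phi$ which satisfy the qd scheme \eqref{qd} and the Volterra equation
\begin{equation}\label{volt}
Dz_{n,m}=z_{n,m}(z_{n+1,m}-z_{n-1,m}).
\end{equation}
The forms $dz_{n,0}$, $dz_{0,m}$ are independent and span a subspace of finite codimension in $\Kb\otimes\Omega$.
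\item[(iii)] There are a nonconstant function $\varphi\in K$ of $u_{0,0}$ alone and roots $w_{n,m}\in\Kb$ of $w^2+w^{-2}=T^nS^m\varphi$ which satisfy {\rm(Q4)} on every square.
\end{enumerate}
\end{theorem}

The last sentence of (ii) says that the Miura transformation $u\mapsto z$ reaches the general solution of \eqref{qd} and has finite-dimensional fibres. As an illustration take equation (H1),
\[
(u_{0,0}-u_{1,1})(u_{1,0}-u_{0,1})=c,\qquad Du_{0,0}=\frac1{u_{1,0}-u_{-1,0}},
\]
and put $1/r_{0,0}=(u_{1,0}-u_{0,1})(u_{0,0}-u_{-1,1})-c$. A direct computation gives \eqref{qd} and \eqref{volt} for
\[
z_{n,m}=\begin{cases}-(1+cr_{n,m})(1+cr_{n+1,m})/c,& n+m\ \text{even},\\ -c\,r_{n,m}r_{n+1,m},& n+m\ \text{odd}.\end{cases}
\]

The hypotheses of Theorem~\ref{main} are assumed from now on.

\section{The Lie algebra of a three-point symmetry}\label{s3}

The reflection $n\to-n$, $D\to-D$ exchanges the objects $x$ and $y$ introduced below. We often treat only one of them.

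\subsection{Vector fields supported on half-planes}

We look for solutions $x_a$, $y_a$ $(a\in\Z)$ of the linearized equation, with values in a module over the ring of differential operators $K[D]$. We require that $x_a$ vanishes on the columns $n<a$, that $y_a$ vanishes on the columns $n>-a$, and that
\begin{equation}\label{Dx}
[D,x_a]=x_{a-1},\qquad [D,y_a]=-y_{a-1}.
\end{equation}
A solution which vanishes on such a half-plane is determined by its remaining values on the row $m=0$, and these are arbitrary. With $x_a(u_{n,0})=\psi_n^{(n-a)}$ and $\psi_n^{(j)}=0$ for $j<0$, the first relation reads
\[
(T^nf_1)\,\psi^{(j)}_{n+1}+\psi^{(j)}_n=(D-T^nf_0)\,\psi_n^{(j-1)}-(T^nf_{-1})\,\psi_{n-1}^{(j-2)} .
\]
So the values $\psi_0^{(j)}$, $j\ge0$, are free and determine all the others. The same is true for $y$. Let $W$ be the free $K[D]$-module on these two sets of initial values. By its universal property, $T$ and $S$ act semilinearly on $W$, commute with each other and with $D$, and satisfy
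\begin{equation}\label{Tx}
Tx_aT^{-1}=x_{a+1},\qquad Ty_aT^{-1}=y_{a-1},\qquad Sx_aS^{-1}=x_a,\qquad Sy_aS^{-1}=y_a .
\end{equation}
By \eqref{Dx}, $W$ is spanned over $K$ by the values of the $x_a$ and $y_a$. The span of the $x_a(u_{n,m})$ with $n-a\le j$ is shift invariant, and it lies in the span of the $D^i\psi_0^{(l)}$ with $i+l\le j$. Hence $W$ is a union of finite-dimensional shift invariant subspaces.

Let $P$ be the field of fractions of the symmetric algebra of $W$ over $K$. The operators $T$, $S$, $D$ act on $P$. Let $P_0$ be the subfield generated by $K_0$ and by all $x_a(u_{n,0})$, $y_a(u_{n,0})$.

A vector field $\xi$ on $P$ is \emph{positive} if for each $g\in P$ we have $\xi(T^{-n}g)=0$ for large $n$. It is \emph{negative} if the same holds with $T^n$, and \emph{vertical} if it kills $K$. The $P$-spaces of positive and negative fields are denoted by $V^+$ and $V^-$. They are preserved by the shifts and by $\ad D$. Let $k\subset P$ be the field of elements killed by both spaces. We call them constants.

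\begin{lemma}\label{lift}
\begin{enumerate}\itemsep=0pt
\item[(a)] Restriction to the row $m=0$ identifies $V^+$ with the space of sequences in $P$ which vanish for $n\ll0$. A positive field whose sequence lies in $P_0$ preserves $P_0$.
\item[(b)] Every element of $P$ fixed by $S$ is a constant.
\item[(c)] If $v$ is vertical and commutes with $S$, then $[v,V^\pm]\subset V^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the column $\mathbf w$ be a basis of a finite-dimensional invariant subspace of $W$. Then $T\mathbf w=A\mathbf w$ and $S\mathbf w=B\mathbf w$, with invertible matrices over $K$.

(a) A sequence as stated extends uniquely to a solution $\xi$ which vanishes far to the left on each row, and this solution vanishes on a half-plane. It kills $T^{-n}A$ for large $n$. So the rule $\xi(T^{-n}\mathbf w)=0$ does not depend on the large $n$ chosen, and it defines the unique positive extension. The same construction works over $K_0$, which gives the second claim.

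(b) The fixed field $K(\mathbf w)^S$ is linearly disjoint from $K$ over $K^S=\C$. It therefore has a finite transcendence basis over $\C$. The image of this basis under $T^{\mp n}$ is another such basis, and for large $n$ it is killed by a given field of $V^\pm$.

(c) The solutions of $S\mathbf z=B\mathbf z$ over $P$ have a finite basis $\mathbf z_i$ over $P^S$. The column $T^nvT^{-n}\mathbf w$ is a solution. So $v(T^{-n}\mathbf w)$ is a combination of the $T^{-n}\mathbf z_i$ with constant coefficients. A positive field $\xi$ kills it for large $n$, and hence $[v,\xi]$ is positive.
\end{proof}

We now regard $x_a$ and $y_a$ as elements of $V^+$ and $V^-$. By uniqueness, \eqref{Dx} and \eqref{Tx} hold on $P$. Each positive field is a series $\sum_{a\ge a_0}c_ax_a$ with $c_a\in P$. The sum is finite on every function. The least $a$ with $c_a\ne0$ is the \emph{valuation} of the field, denoted by $\val$. If the field commutes with $S$, its coefficients are fixed by $S$ and so are constants.

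\subsection{Commutation relations}

Put $h_{ab}=[x_a,y_b]$ and call $a+b$ its \emph{level}. By \eqref{Dx},
\begin{equation}\label{Dh}
[D,h_{ab}]=h_{a-1,b}-h_{a,b-1}.
\end{equation}

\begin{lemma}\label{comm}
We have $[x_a,x_c]=[y_a,y_c]=0$. The field $h_{ab}$ is vertical if $a+b\ge2$.
\end{lemma}

\begin{proof}
The field $[x_a,x_c]$ is positive. Let $C(a,c;d)$ be its coefficient of $x_d$. By \eqref{Tx}, whether it vanishes depends only on $(i,j)=(d-a,d-c)$. It vanishes if $i,j<0$. It also vanishes if one of $i$, $j$ is fixed and the other is sufficiently negative, because $x_c$ kills a given function for large $c$. Applying $\ad D$ we get
\[
C(a,c;d)+DC(a,c;d-1)=C(a-1,c;d-1)+C(a,c-1;d-1).
\]
So a nonzero coefficient at $(i,j)$ forces one at $(i-1,j)$, $(i,j-1)$ or $(i-1,j-1)$. An infinite descending path contradicts the two vanishing properties.

If $a+b\ge2$, then $x_a$ and $y_b$ vanish on the columns $-b<n<a$, and so does $h_{ab}$. Hence $h_{ab}$ is uniquely the sum of a positive field $\xi_{ab}$ of valuation $\ge a$, a negative field of valuation $\ge b$ and a vertical field. Suppose that not all $\xi_{ab}$ vanish. Let $j$ be the minimum of $\val\xi_{ab}-a$, and let $C(a,b)$ be the coefficient of $x_{a+j}$ in $\xi_{ab}$.

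For $a+b\ge3$, relation \eqref{Dh} holds for the three parts separately and gives $C(a,b)=C(a-1,b)$. Therefore $C(a,b)=C(a+N,b)=T^NC(a,b+N)$ for all $N\ge0$. The coefficient $C(a,b+N)$ is a linear combination of the $y_{b+N}(x_au_{n,0})$ with $a\le n\le a+j$. These vanish for large $N$, a contradiction.
\end{proof}

\begin{lemma}\label{triple}
For all $a$, $b$, $c$ the field $[h_{ab},x_c]$ is positive and symmetric in $a$, $c$. Its valuation is at least $a+b+c-2$.
\end{lemma}

\begin{proof}
The symmetry follows from Lemma~\ref{comm}. Let $\mathfrak n$ be the set of fields $h$ with $[h,x_c]\in V^+$ for all $c$. It is closed under $\ad D$, and by Lemma~\ref{lift}(c) it contains the $h_{ab}$ of level $\ge2$. Suppose that it contains those of level $i$. By \eqref{Dh}, those of level $i-1$ are congruent to each other modulo $\mathfrak n$. For large $N$ we have $[h_{a-N,b+N},x_c]=[h_{c,b+N},x_{a-N}]\in V^+$. So they all belong to $\mathfrak n$.

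Let $t_\varepsilon(a,c)$ be the coefficient of $x_{a+c+\varepsilon}$ in $[h_{a0},x_c]$. Relations \eqref{Dx} and \eqref{Tx} give
\begin{equation}\label{wave}
t_\varepsilon(a,c)-t_\varepsilon(a-1,c)-t_\varepsilon(a,c-1)+Tt_\varepsilon(a-1,c-1)=-Dt_{\varepsilon-1}(a,c).
\end{equation}
Consider the least $\varepsilon$ for which $t_\varepsilon\ne0$ at some corner of a given unit square in the $(a,c)$-plane. By \eqref{wave}, $t_\varepsilon\ne0$ at two corners at least. Since $h_{2,0}$ is vertical, $t_\varepsilon=0$ for $\varepsilon<-2$ on the line $a=2$, and by symmetry on the line $c=2$. This vanishing propagates to the whole plane. The case $b\ne0$ follows from \eqref{Tx}.
\end{proof}

\subsection{The triple product}

Extend $\{x_a,y_b,x_c\}=[h_{ab},x_c]$ and $\{y_b,x_a,y_d\}=-[h_{ab},y_d]$ to series, trilinearly over $P$. This makes $(V^+,V^-)$ a Jordan pair. For a vector field $\eta$ put $\nabla_\eta\sum c_ax_a=\sum\eta(c_a)x_a$, and likewise on $V^-$. An element of $V^\pm$ is called \emph{local} if its values on the row $m=0$ lie in $K_0$.

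\begin{lemma}\label{descent}
Triple products of local elements are local. If $\eta$ and $\xi$ are local, then so is $\nabla_\eta\xi$.
\end{lemma}

\begin{proof}
The values in question lie in $P_0$ by Lemma~\ref{lift}(a). Repeat the construction with $W\oplus W$ in place of $W$. We get a second family $x'_a$, $y'_a$ and a second field $P_0'$. The new fields commute with $S$, so they are series in the old ones with constant coefficients. The two families therefore define the same product and the same $\nabla_\eta$. Hence the values lie in $P_0\cap P_0'=K_0$.
\end{proof}

A continuous $P$-linear operator $G$ on $V^+$ has \emph{order} $\nu$ and \emph{symbol} $\sigma\not\equiv0$ if $Gx_c=\sigma(c)x_{c+\nu}+\cdots$ for all $c$. Here and below the dots denote terms of higher valuation. Let $D$ act on $V^+$ by $\ad D$. Then
$[D,G]x_c=(\sigma(c)-\sigma(c-1))x_{c+\nu-1}+\cdots$, and we obtain the following rule:
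\begin{equation}\label{rule}
\text{if no }(\ad D)^iG\text{ has negative order, then }\sigma\text{ is a polynomial of degree }\le\nu .
\end{equation}

\begin{proposition}\label{dich}
Either both triple products vanish, or there are $\mu\ge-2$ and $t\ne0$ such that for all indices
\[
\{x_a,y_b,x_c\}=t\,x_{a+b+c+\mu}+\cdots,\qquad \{y_a,x_b,y_c\}=t\,y_{a+b+c+\mu}+\cdots .
\]
\end{proposition}

\begin{proof}
Suppose that the products do not both vanish. Let $\mu$ be the least value of $\val-(a+b+c)$ over both of them. We may assume that it is attained on $V^+$. Denote the coefficients of $x_{a+b+c+\mu}$ and $y_{a+b+c+\mu}$ by $t(a,b,c)$ and $t'(a,b,c)$.

The ratios $\psi_n^{(0)}/\psi_0^{(0)}$ lie in $K_0$. So Lemma~\ref{descent} shows that $t(a,b,c)\in K_0\,x_0(u)\,y_0(u)$. Ratios of these coefficients lie in $K$ and are fixed by $S$, hence lie in $\C$. Thus $T$ multiplies all of them by one number $q\in\C^*$. We get $t(a,b,c)=q^{-b}\tau(a+b,c+b)$, where $\tau$ is symmetric and, by \eqref{wave},
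\begin{equation}\label{tau}
\tau(i,j)-\tau(i,j-1)=\tau(i-1,j)-q\,\tau(i-1,j-1).
\end{equation}
For $i\ge2$ all the fields $(\ad D)^lh_{i0}$ are vertical, so bracketing with them does not lower valuations. By \eqref{rule}, $\tau(i,\cdot)$ is a polynomial of degree $\le i+\mu$. Moreover $\tau(2,\cdot)\ne0$, since otherwise \eqref{tau} and the symmetry would give $\tau=0$.

Apply the identity $[h_{ab},h_{cd}]=[[h_{ab},x_c],y_d]+[x_c,[h_{ab},y_d]]$ to $x_j$. The leading coefficients give
\begin{multline}\label{jord}
t(c,d,j)\,t(a,b,j+c+d+\mu)-t(a,b,j)\,t(c,d,j+a+b+\mu)\\
=t(a,b,c)\,t(a+b+c+\mu,d,j)-t'(b,a,d)\,t(c,a+b+d+\mu,j).
\end{multline}
Take $b=d=0$ and $a,c\ge3$ with $\tau(a,c)\ne0$. Put $\nu_1=a+\mu>0$, $\nu_2=c+\mu$ and $R(j)=\tau(a+c+\mu,j)$. The right-hand side becomes $\tau(a,c)R(j)-\gamma R(j+\nu_1)$, where $\gamma$ does not depend on $j$. If $\deg R\ge1$, this is a nonzero polynomial of degree at least $\deg R-1$.

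Suppose that $q\ne1$. By \eqref{tau}, $\deg\tau(i,\cdot)=i+\mu-\delta$ for $i\ge2$, with a fixed $\delta\ge0$. So the right-hand side of \eqref{jord} has degree at least $\nu_1+\nu_2-\delta-1$. The left-hand side has degree at most $\nu_1+\nu_2-2\delta-1$, and its coefficient in that degree is a multiple of
\[
(\nu_1-\delta)\nu_2-(\nu_2-\delta)\nu_1=\delta(\nu_1-\nu_2).
\]
This is impossible both for $\delta>0$ and for $\delta=0$.

Hence $q=1$, and $\tau(i,j)=\phi(i)+\phi(j)$ for a nonzero polynomial $\phi$. Take $a=c\ge3$ with $\phi(a)\ne0$. The left-hand side of \eqref{jord} vanishes, so $\phi$ has degree zero. Thus $t(a,b,c)$ does not depend on its arguments, and \eqref{jord} gives $t'=t$.
\end{proof}

We call the two alternatives the \emph{nilpotent} case and the \emph{affine} case. In the affine case we put $\ell=\mu+2\ge0$.

\begin{lemma}\label{field}
In the affine case the series with constant coefficients in $V^+$ and $V^-$ can be written as $\e(\phi)$ and $\f(\phi)$, $\phi\in k((s))$, in such a way that both triple products become $2\phi_1\phi_2\phi_3$ and
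\[
\val\e(\phi)=\val\phi+1,\qquad\val\f(\phi)=\val\phi+1-\ell .
\]
The same holds for the local elements, with $K_0$ in place of $k$.
\end{lemma}

\begin{proof}
Take $y$ of valuation $1-\ell$. By Proposition~\ref{dich} the map $x\mapsto\{y,x,y\}$ is bijective. Hence $x\circ x'=\frac12\{x,y,x'\}$ defines a unital Jordan algebra $J$, and our pair is isomorphic to $(J,J)$ \cite[\S1]{loos}. For the same reason every nonzero element of $J$ is invertible. The unit has valuation $1$. Take $s\in J$ of valuation $2$. Its integer powers span an associative subalgebra \cite[Ch.~I]{jac}, and there is one power of each valuation. So $J$ is the field of Laurent series in $s$.
\end{proof}

In both cases we obtain a Lie algebra $L$ over $k$ which acts on $P$.
\begin{itemize}\itemsep=0pt
\item In the nilpotent case $L$ is the external direct sum of the two spaces of series with constant coefficients and the $k$-span $Z$ of the $h_{ab}$. The space $Z$ is central. For $a+b\ge2$ the field $h_{ab}$ is vertical and central, so it kills $W$ and is zero.
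\item In the affine case the fields $\e(s^i)$, $\f(s^j)$ and their commutators form, as an external direct sum, a perfect central extension of $\sll(k[s^{\pm1}])$. This is a quotient of the affine algebra \cite{garland}. Any given function is killed by $\e(s^i)$, $\f(s^i)$ and hence by the diagonal element $\h(s^i)$, for large $i$. So $L=\sll(k((s)))\oplus k\,\mathsf c$ acts on $P$.
\end{itemize}

Let $\LL$ be obtained from $L$ by allowing coefficients in $P$. From now on $[\,,]$ denotes the $P$-\emph{bilinear} bracket of $\LL$. We write $\hat\eta$ for the vector field defined by $\eta\in\LL$, and $\nabla_\eta$ for its action on coefficients. The commutator of vector fields corresponds to a second bracket:
\begin{equation}\label{alg}
\lb\eta,\zeta\rb=\nabla_\eta\zeta-\nabla_\zeta\eta+[\eta,\zeta],\qquad
\widehat{\lb\eta,\zeta\rb}=[\hat\eta,\hat\zeta],\qquad \nabla_{\lb\eta,\zeta\rb}=[\nabla_\eta,\nabla_\zeta].
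\end{equation}
The operators $T$, $S$, $D$ act on $\LL$ compatibly with these structures.

\section{Linearizing transformations in the nilpotent case}\label{s4}

\begin{proposition}\label{nil}
In the nilpotent case equation \eqref{quad} is linearizable.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $N$ be the space of local $\xi=\xi^++\xi^-\in V^+\oplus V^-$ such that $\hat\xi$ kills $K_0$. The two components have opposite, finitely supported values on the row $m=0$. For $\xi\in N$ the operator $\nabla_\xi$ is $K_0$-linear on local elements. Call this operator, and its $P$-linear extension, $G_\xi$. We show that $N'=\{\xi\in N:G_\xi=0\}$ has finite codimension in $N$.

The order of $G_\xi$ is nonnegative, $DN\subset N$ and $[D,G_\xi]=G_{D\xi}$. By \eqref{rule}, for each $j$ the condition that $G_\xi$ has order $\ge j$ on both spaces defines a subspace of finite codimension. It is enough to prove that $G_\xi=0$ when both orders are positive.

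Suppose that such a $G_\xi$ has finite order $\nu$ on $V^+$. Choose $a$ larger than all integer roots of its symbol, and then $j\ge1$ with $j+\val\xi^+>a+\nu$. Take $0\ne\eta_0\in N$ such that $G_{\eta_0}$ has order $\ge j$ on both spaces. After a shift we have $\val\eta_0^+=a$. Put $\eta_{i+1}=\lb\xi,\eta_i\rb$. Every $\hat\eta_i$ kills $K_0$, and by \eqref{alg} the three components satisfy
\[
\eta_{i+1}^\pm=G_\xi\eta_i^\pm-\big((\ad G_\xi)^iG_{\eta_0}\big)\xi^\pm,\qquad
\eta^Z_{i+1}=\nabla_\xi\eta_i^Z+[\xi,\eta_i].
\]
By induction $\val\eta_i^+=a+i\nu$ and $\val\eta_i^-\ge i-O(1)$. Moreover $\eta_i^Z$ is a sum of brackets $[x,y]$ of local elements with $\val x+\val y\ge i-O(1)$. So for large $i$ we have $\eta_i^Z=0$, and $\eta_i^+\ne0$ and $\eta_i^-$ have disjoint supports. Then $\hat\eta_i$ does not kill $K_0$, a contradiction.

\emph{Step 2.} If $\xi\in N'$, then $\hat\xi$ kills the transition matrices between a local basis and the bases $x_a$, $y_a$. So it kills $P_0$. Fix such a $\xi\ne0$. By \eqref{alg} the element
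\[
[T^i\xi,T^j\xi]=[T^i\xi^+,T^j\xi^-]-[T^j\xi^+,T^i\xi^-]
\]
kills $P_0$ as well. The second term is zero for large $j-i$. For the remaining $i$, $j$ the level of the first term is bounded below. The $T^i\xi^\pm$ are topological bases of $V^\pm$. Hence, on $P_0$, all $h_{ab}$ are combinations of those whose level is at least some fixed number.

By \eqref{Dh} the span $Z_i$ of the $h_{ab}$ of level $\ge i$ satisfies $Z_{i-1}=Z_i+[D,Z_i]+k\,h_{i-1,0}$. Since $Z_2=0$, each $Z_i$ has finite dimension. Thus a subspace of finite codimension in $P\otimes Z$ kills $P_0$.

\emph{Step 3.} Let $\widetilde\Omega$, $\widetilde\Omega_0$, $\Omega_0$ be the $P$-spans of the functionals $dg$ on $L$, for $g$ in $P$, $P_0$, $K_0$ respectively. By Lemma~\ref{noint}(b), $P\otimes\Omega$ embeds in $\widetilde\Omega$. By Steps 1 and 2, the elements of $\LL$ killing $P_0$ have finite codimension among those killing $K_0$. So $\widetilde\Omega_0/\Omega_0$ has finite dimension. As $P$ is generated by $K$ and $P_0$, we have $\widetilde\Omega=P\otimes\Omega+\widetilde\Omega_0$. Hence $P$ is a covering.

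\emph{Step 4.} Let $\Lambda\subset\widetilde\Omega_0$ consist of the forms vanishing on $Z$. It has finite codimension. Lie derivatives along $L$ preserve $\Lambda$, and they act on it by differentiating the values $\omega(x_a)$, $\omega(y_a)$. The subspace of $\Lambda$ on which these values vanish for $a>j$ is invariant and has dimension $2j+O(1)$. Its reduced echelon basis therefore has constant values. So $\Lambda$ is spanned by forms with constant values.

By Step 3 there is a $j$ such that $S\widetilde\Omega_0$ lies in the sum of $\widetilde\Omega_0$ and the span of the rows $|m|\le j$. It follows that $\Lambda'=\Lambda+S\Lambda+\dots+S^M\Lambda$ has dimension at most $M+O(1)$ modulo $\Lambda$. We can therefore fix $M$ with $\dim(\Lambda'+S\Lambda')/\Lambda'\le1$.

For $0\ne\omega\in\Lambda'$ let $r$ and $l$ be the last indices with $\omega(x_r)\ne0$ and $\omega(y_l)\ne0$. The count $2j+O(1)$ holds for $\Lambda'$ too. Applied to the shifts $T^i\omega$, it shows that $r$ and $l$ exist and that $r+l$ is bounded below. Choose $\omega$ with constant values and minimal $r+l$. By division with remainder, the $T^i\omega$ form a basis of $\Lambda'$.

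The form $S\omega$ has the same $r$ and $l$. If it belonged to $\Lambda'$, it would be a multiple of $\omega$. Then $\Lambda'$ would be invariant under both shifts and commensurable with $\Omega_0$, contrary to Lemma~\ref{noint}(c). Hence $TS\omega-c_1S\omega\in\Lambda'$ for some constant $c_1\ne0$. Comparing $r$ and $l$ we find
\[
TS\omega=c_1S\omega+c_2T\omega+c_3\omega,\qquad c_i\in k^* .
\]
By Lemma~\ref{noint}(c), the forms $T^nS^m\omega$ span a subspace of finite codimension in $\widetilde\Omega$.

Finally adjoin to $P$ indeterminates $w_{n,0}$, $w_{0,m}$, and define the other $w_{n,m}$ by \eqref{lin}. Let $\eta\in L$ act by $\eta(w_{n,m})=(T^nS^m\omega)(\eta)$. This is an action of $L$, because these forms have constant values and vanish on $[L,L]$. We obtain a covering with $dw=\omega$.
\end{proof}

\section{The spectral curve in the affine case}\label{s5}

From now on $s$, $\e$, $\h$, $\f$ refer to the identification of the \emph{local} elements in Lemma~\ref{field}. Put $\g=\sll(K_0((s)))$ and $O=K_0[[s]]$. The residue cocycle does not depend on the choice of $s$. So the local elements and their brackets span a $K_0$-form $\q=\g\oplus K_0\mathsf c$ of $\LL$. By Lemma~\ref{descent} and \eqref{alg}, for every $\eta\in\q$ the field $\hat\eta$ preserves $K$ and $K_0$, and $\nabla_\eta$ preserves $\q$.

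The operators $T$, $S$, $\nabla_\eta$ respect the triple product, so they act on Laurent series (over $K$ in the case of $S$). By Proposition~\ref{dich} we can rescale $s$ so that $s\,x_a=x_{a+1}+\cdots$ for all $a$. Then
\begin{equation}\label{norm}
Ts\equiv Ss\equiv s,\qquad \nabla_\eta s\equiv0\pmod{s^2}.
\end{equation}

\subsection{The stabilizer of a row}

For $\eta\in\q$ let $\Theta(\eta)=\nabla_\eta+\ad\eta$, a derivation of $\g$. By \eqref{alg} we have $\Theta(\lb\eta,\zeta\rb)=[\Theta(\eta),\Theta(\zeta)]$. Put
\[
N=\{\xi\in\q:\hat\xi\text{ kills }K_0\},\qquad\Gamma=\Theta(N).
\]
Since $\lb\q,N\rb\subset N$, the space $\Gamma$ is a Lie algebra of $K_0$-linear derivations. It is normalized by all $\Theta(\eta)$, and also by $T$ and $D$. For $\xi\in N$ the derivation $\nabla_\xi$ preserves $V^\pm$ and their filtrations. By \eqref{norm} it lies in $\h(O)+s^2O\partial_s$. So $\Gamma\subset\g\rtimes s^2O\partial_s$.

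The space $U=\e(O)\oplus\f(s^{\ell-1}O)$ consists of positive fields supported on $n\ge1$ and negative fields supported on $n\le0$. Hence $\q=N\oplus U$, and
\begin{equation}\label{cocomp}
\Gamma+U+\h(O)+s^2O\partial_s=\g\rtimes s^2O\partial_s .
\end{equation}
Let $\xi\in[\e(O),\f(s^\ell O)]$. Then $\hat\xi$ is vertical by Lemma~\ref{comm}. For a local $x$, the element $\Theta(\xi)x\in V^\pm$ agrees on $K$ with $\hat\xi\circ x=0$. So $\Theta(\xi)=0$. It follows that the elements of $\Gamma$ with a pole of bounded order form a finite-dimensional space.

\begin{lemma}\label{inner}
The ideal $\Gamma'=\Gamma\cap\g$ has finite codimension in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\xi_i=v_i\partial_s+X_i\in\Gamma$, and let $Q$ be the alternating sum of the products of $\ad\xi_1,\dots,\ad\xi_4$. The corresponding sum vanishes on the Lie algebra of vector fields on the line, so $Q\Gamma\subset\Gamma'$. On $\g$ the operator $Q$ has order at most one in $\partial_s$. The coefficient of $\partial_s$ is
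\begin{equation}\label{lead}
\sum_{\pi\in S_4}\operatorname{sgn}\pi\;v_{\pi1}\,(\partial_sv_{\pi2})\,\ad[X_{\pi3},X_{\pi4}].
\end{equation}
Both facts follow by squaring $v\partial_s+X$ twice, with anticommuting coefficients.

Suppose that $\Gamma'=0$. Then we can choose $\xi_1$, $\xi_2$ so that $v_1$, $v_2$ have nonzero Wronskian. By \eqref{cocomp} we can choose $X_3$, $X_4$ with leading terms $\e(s^{-j})$, $\f(s^{-j})$. For large $j$ the term with $[X_3,X_4]$ dominates \eqref{lead}, so $Q\ne0$ on $\g$. The indicial polynomial of $Q$ is nonzero at $-i$ for large $i$. So there are $\xi_5\in\Gamma$ with poles of order $i$ for which $QX_5$ has a pole of order $i-O(1)$. The pole of $Q(v_5\partial_s)$ is bounded. Hence $Q\xi_5\ne0$, a contradiction.

Thus $\Gamma'\ne0$. Bracketing a nonzero element twice with $\Gamma$, we obtain every leading term of sufficiently high pole order.
\end{proof}

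For $x,y,z\in\Gamma'$ the alternating product of $\ad x$, $\ad y$, $\ad z$ is multiplication by a fixed nonzero multiple of $\tr(x[y,z])$. So the ring $A_0=\{\phi:\phi\Gamma'\subset\Gamma'\}$ contains series of every large pole order. Its elements with bounded poles form finite-dimensional spaces. Therefore its field of fractions is the function field of a smooth projective curve $C$ over $K_0$. The valuation in $s$ defines a rational point $\alpha\in C$, which is the only pole of the elements of $A_0$. Counting poles, we see that $\Gamma'$ is a finitely generated $A_0$-module of rank three.

We extend the scalars to $\Kb$. We also extend $T$ and $S$ to $\Kb$; the extensions need not commute. Let $A$ be the ring of functions regular outside $\alpha$. A derivation preserving $\Gamma'$ preserves $A_0$, and hence $A$ \cite{seid}. The algebra $\mathfrak B=\Kb(C)+\Kb(C)\Gamma'$ is a quaternion algebra, and $\mathfrak B\cong M_2(\Kb(C))$ by Tsen's theorem. Since $\ad x$ preserves $A\Gamma'$ for $x\in\Gamma'$, the trace form is integral on $\Gamma'$. So $A+A\Gamma'$ is an order in $\mathfrak B$. It fails to be maximal exactly at the zeros of the ideal $\Delta$ generated by the $\tr(x[y,z])$.

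We use the following facts on orders \cite[\S39]{reiner}, \cite[Ch.~II]{serre}.
\begin{itemize}\itemsep=0pt
\item At each $p\in C$ the maximal orders of the completion of $\mathfrak B$ are the vertices of a tree $\mathcal T_p$. The orders along a segment of length $d$ intersect in codimension $d$.
\item Repeatedly replacing an order by the left idealizer of its radical leads to a canonical hereditary order, its \emph{head}. At each point the head is the order of a vertex or of an edge.
\item A choice of one vertex at each point, agreeing with a given order almost everywhere, defines a rank two bundle up to a twist. Moving one vertex to a neighbour changes the parity of its degree.
\end{itemize}
In $\mathcal T_\alpha$ we have a line of vertices $a_n$, whose orders have the traceless parts
\[
\p_n=\e(s^nO)+\h(O)+\f(s^{-n}O).
\]
They are preserved by $S$ and by all $\nabla_\eta$, while $Ta_n=a_{n+1}$. Since $T$ preserves degrees of bundles, we conclude:
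\begin{equation}\label{parity}
\text{no maximal $A$-order in $\mathfrak B$ is invariant under $T$.}
\end{equation}
In particular the head of $A+A\Gamma'$ has $\epsilon\ge1$ edges, and $\Delta\ne A$.

\begin{proposition}\label{curve}
We have $\Gamma=\Gamma'$, and $C$ has genus $g\le1$. The curve is defined over $\C$ in such a way that $T$ fixes $\C(C)$ and every $\nabla_\eta$ kills it. If $g=1$, then $\epsilon=1$, $\Gamma$ spans the traceless part of the head, $\Gamma\cap\p_0=0$ and $\dim\g/(\Gamma+\p_0)=1$.
\end{proposition}

\begin{proof}
An element of $\Gamma$ induces a regular vector field on $C$ with a double zero at $\alpha$. This field preserves $\Delta$, so it also vanishes at the zeros of $\Delta$. Hence it is zero, and $\Gamma=\Gamma'$.

Since $\ell\ge0$, \eqref{cocomp} now gives $\dim\g/(\Gamma+\p_0)\le1$. Consider the sheaf of traceless elements defined by the head and by $a_0$. It has $h^1\le1$ and Euler characteristic $3(1-g)-\epsilon$. So $g\le1$. For $g=1$ we get $\epsilon=1$, $h^0=0$ and $h^1=1$, which gives the last assertion.

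If $g=1$, there are unique Weierstrass coordinates $X=s^{-2}+\cdots$, $Y=-2s^{-3}+\cdots$. By \eqref{norm} they are fixed by $T$, so $g_2,g_3\in\C$. The functions $\nabla_\eta X$, $\nabla_\eta Y\in A$ have poles of order at most one and two. Differentiating the Weierstrass equation shows that both vanish.

If $g=0$, choose the coordinate $\lambda=s^{-1}+\cdots$ so that the roots of the monic generator of $\Delta$ add up to zero. Then $T\lambda=\lambda$, and this generator lies in $\C[\lambda]$. The function $\nabla_\eta\lambda$ has no poles. It vanishes because $\nabla_\eta$ preserves $\Delta$.
\end{proof}

By Lemma~\ref{noint}(a), a finite subset of $C(\Kb)$ which is defined over $K$ and invariant under $T$ consists of complex points. This applies to the zeros of $\Delta$.

\subsection{The second shift}

Put $\Gamma_m=\Kb\cdot S^m\Gamma\subset\sll(\Kb((s)))$. Each $\Gamma_m$ is preserved by $T$, by $D$ and by the Galois group of $\Kb/K$. By linearity and continuity $\Theta(\eta)$ preserves $\Gamma_0$ also when $\eta$ has coefficients in $K$. Conjugating by $S^m$, we see that it preserves every $\Gamma_m$.

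\begin{lemma}\label{codim}
We have $\dim\Gamma_0/(\Gamma_0\cap\Gamma_1\cap\dots\cap\Gamma_M)\le M$.
\end{lemma}

\begin{proof}
The space $\Gamma_m$ is spanned by the operators $\Theta(\xi)-\hat\xi_{(m)}$. Here $\xi$ has coefficients in $K$, the field $\hat\xi$ kills the row $m$, and $\hat\xi_{(m)}$ acts on $K$-valued elements of $V^\pm$ by differentiating their values on that row. If $\hat\xi$ kills the row $0$, then $M$ further linear conditions make it kill the rows $0,\dots,M$. It then kills the coefficients of the linearized equation between these rows. So $\hat\xi_{(0)}=\dots=\hat\xi_{(M)}$.
\end{proof}

The field $\Kb(C)$ is generated by the functions $\tr(x[y,z])$ with $x,y,z$ in any subspace of finite codimension of $\Gamma_0$. Hence $C$ and $\mathfrak B$ are the same for all $m$, and $S$ acts on them. For $p\ne\alpha$ let $o_{m,p}\in\mathcal T_p$ be the vertex, or the midpoint of the edge, given by the head of $A+A\Gamma_m$.

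By \eqref{parity} there is a zero $p_0$ of $\Delta$ at which $T$ reverses the edge $o_{0,p_0}$. This is the only fixed point of $T$ in $\mathcal T_{p_0}$. So $o_{m,p_0}=o_{0,p_0}$ for all $m$.

It follows that \emph{$S$ fixes $\C(C)$}. For $g=1$ this is clear from \eqref{norm}. For $g=0$ we have $S\lambda=\lambda+c$, where $c\in K$ is fixed by $T$ and so lies in $\C$. All the points $S^{-m}p_0$ are zeros of $\Delta$, hence $c=0$.

The set of points at which $A+A\Gamma_0$ is not maximal, or differs from $A+A\Gamma_1$, is finite and invariant under $T$. So it consists of complex points. Outside it the $o_{m,p}$ do not depend on $m$.

Call a vertex of $\mathcal T_p$ \emph{admissible} if it lies in the smallest subtree containing all $o_{m,p}$. Then:
\begin{equation}\label{adm}
\text{a derivation of $\mathfrak B$ which kills $\C(C)$ and preserves all $\Gamma_m$ preserves all admissible vertices.}
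\end{equation}
Indeed, in characteristic zero it preserves radicals and idealizers, and so it preserves the heads. In a basis adapted to a line of the tree, it is the coefficientwise derivation plus $\ad X$ with $\tr X=0$. It preserves the order of a vertex or edge of that line exactly when $X$ lies in this order, and this condition is convex.

\begin{proposition}\label{axis}
There is exactly one complex point $\beta\ne\alpha$ such that $S$ has no fixed point in $\mathcal T_\beta$. In this tree $S$ translates a line of admissible vertices $b_m$ by one step.
\end{proposition}

\begin{proof}
Let $d_p$ be the translation length of $S$ in $\mathcal T_p$. The distance from $o_{0,p}$ to $o_{M,p}$ is at least $Md_p$. So Lemma~\ref{codim} gives $M\sum_pd_p\le M+O(1)$, and $\sum_pd_p\le1$. The axis of a translation lies in the convex hull of any orbit. It remains to exclude the case where all $d_p$ vanish.

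In that case the centres of the bounded sets $\{o_{m,p}\}_m$ define an order invariant under $S$. By \eqref{adm} it is invariant under all $\Theta(\eta)$. Let $B$ be the finite-dimensional space of its elements lying in $s^{-j}\p_0$. Take $j$ so large that some $x\in B$ has a nonzero $\f$-coefficient $x_\f$. Let $B_\h$ be the space of $\h$-coefficients of elements of $B$.

Expand in a local parameter at $\alpha$ taken from $\C(C)$. Then $S$ and $\nabla_\eta$ act coefficientwise. Since $B_\h$ is $S$-invariant and $\Kb{}^S=\C$, its echelon basis has complex coefficients. So $\nabla_\eta B_\h\subset B_\h$. For $\eta=\e(s^i)$, $i\ge0$, we have $\Theta(\eta)x\in B$, and the $\h$-coefficient of this element is $\nabla_\eta x_\h+s^ix_\f$. Thus $s^ix_\f\in B_\h$ for all $i\ge0$, which is impossible.
\end{proof}

Note that $\beta\ne p_0$. The $b_m$ are fixed by $T$ and by the Galois group, because these fix all $o_{m,\beta}$. For $p\ne\alpha,\beta$ let $o_p$ be the centre of the set $\{o_{m,p}\}_m$. It is a vertex or the midpoint of an edge. The family $(o_p)$ is invariant under $T$, $S$ and the Galois group.

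A \emph{configuration} is a choice of a segment of the line $(a_n)$ at $\alpha$ and of a segment of admissible vertices at every other point. Segments may be single vertices. Let $\mathcal A$ be the sheaf of traceless elements lying in all the corresponding orders. Its Euler characteristic is $3(1-g)$ minus the total length of the segments. The space
\[
H^1(\mathcal A)=\sll(\Kb((s)))\big/\big(\mathcal A(C\setminus\alpha)+\widehat{\mathcal A}_\alpha\big)
\]
is spanned by the classes of the elements of $\q$.

\begin{lemma}\label{ks}
The class of $\eta\in\Kb\otimes\q$ in $H^1(\mathcal A)$ vanishes if and only if the derivation $\hat\eta$ of $\Kb$ extends to a derivation of $\mathfrak B$ which kills $\C(C)$ and preserves the configuration. In particular the class vanishes if the configuration can be defined over a subfield killed by $\hat\eta$.
\end{lemma}

\begin{proof}
The extensions which kill $\C(C)$ are the derivations $\Theta(\eta)-\ad X$ with $X\in\mathfrak B$ traceless. By \eqref{adm}, such a derivation preserves the configuration outside $\alpha$ exactly when $X\in\mathcal A(C\setminus\alpha)$. It also equals $\nabla_\eta+\ad(\eta-X)$. So it preserves the segment at $\alpha$ exactly when $\eta-X\in\widehat{\mathcal A}_\alpha$.
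\end{proof}

Thus a configuration which can be defined over $\C$ has $H^1(\mathcal A)=0$.

\section{Transformations to the qd scheme and to equation (Q4)}\label{s6}

\subsection{Rational spectral curve}

\begin{proposition}\label{rat}
If $g=0$, then assertion {\rm(ii)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
\emph{The transformation.} Shift $\lambda$ so that $\beta=0$, and recall that $\alpha=\infty$. Choose an endpoint of each of the finitely many edges $o_p$. Together with the remaining $o_p$ and with $a_n$, $b_m$, this defines bundles $E_{n,m}$. We realize them in $\Kb(\lambda)^2$ with the following conventions: they coincide outside $0$ and $\infty$; at $0$ they depend only on $m$ and increase with $m$ by one step; and at $\infty$ they are scaled to have degree $0$ or $-1$. We call the site $(n,m)$ even or odd accordingly.

Bundles on $\mathbb P^1$ are defined over $\C$, so $H^1(\End E_{n,m})=0$. Hence $E_{n,m}$ is trivial at even sites and is $\mathcal O\oplus\mathcal O(-1)$ at odd sites. At an odd site let $\Psi_{n,m}$ span the space of sections. At an even site the four vectors
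\[
\Psi_{n+1,m},\qquad\Psi_{n-1,m},\qquad\Psi_{n,m-1},\qquad\lambda\Psi_{n,m+1}
\]
lie in the plane $H^0(E_{n,m})$. The lines which they span define the four neighbouring vertices. These lines are distinct. Indeed $a_{n-1}\ne a_{n+1}$ and $b_{m-1}\ne b_{m+1}$, while equal lines at $0$ and $\infty$ would give a configuration over $\C$ with $H^1\ne0$.

Choose a basis $\varepsilon_\pm$ at $\infty$ such that $\e(1)\varepsilon_+=\varepsilon_-$ and $a_n$ is the class of the lattice $\langle\varepsilon_+,s^n\varepsilon_-\rangle$. Among the four vectors, only $\Psi_{n-1,m}$ has an $\varepsilon_+$-coordinate of less than the maximal degree in $\lambda$. Normalize the $\varepsilon_+$-coordinate of each $\Psi$ to be monic. At even sites we then have
\begin{equation}\label{lax}
\lambda\Psi_{n,m+1}=\Psi_{n+1,m}-z_{n,m}\Psi_{n-1,m},\qquad
\Psi_{n,m-1}=\Psi_{n+1,m}-z_{n,m-1}\Psi_{n-1,m}.
\end{equation}
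These relations define every $z_{n,m}\in\Kb{}^*$ exactly once. They are the Christoffel and Geronimus relations of the discrete Toda lattice \cite{sz}. At an odd site, eliminating the row above or the row below gives
\begin{equation}\label{three}
\lambda\Psi_{n,m}=\Psi_{n+2,m}-(z_{n,m'}+z_{n+1,m'})\Psi_{n,m}+z_{n-1,m'}z_{n,m'}\Psi_{n-2,m}
\end{equation}
for both $m'=m$ and $m'=m-1$. Choose the endpoint at $p_0$ so that $(0,0)$ is even. Comparing the two versions of \eqref{three} then gives \eqref{qd}.

The $z_{n,m}$ depend only on the choice of endpoints. Let $\Phi$ be the product of $z-z_{0,0}$ over all choices. The Galois group and the shifts permute the choices. So $\Phi\in K[z]$, and $z_{n,m}$ is a root of $T^nS^m\Phi$.

\emph{Independence.} Consider the configuration with the segments $a_0,\dots,a_N$ and $b_0,\dots,b_M$, where $N\ge4$ and $M\ge1$. It has $h^1\ge N+M-3$. We claim that it is defined over the field generated by the $z_{n,m}$ with $2\le n\le N-1$, $0\le m\le M-1$. Indeed, \eqref{lax} expresses all the $\Psi$ in the columns $1,\dots,N$ of this rectangle through two of them, and these vectors determine $a_1,\dots,a_N$ and $b_0,\dots,b_M$. At an even site $(1,m)$, the difference of two of the monic sections spans the line which defines $a_0$.

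By Lemma~\ref{ks}, the differentials of this array of $z$'s have rank at least $N+M-3$. By \eqref{qd} they are spanned by those on any one row and one column of the array, which are $N+M-3$ in number. So the latter are independent. The same holds for every translate of the rectangle. Finally, $z_{n,m}$ depends only on values of $u$ within a bounded distance of $(n,m)$. The same count therefore shows that the $dz_{n,m}$ span a subspace of finite codimension.

\emph{The symmetry.} By \eqref{Dx}, the derivation $D$ of $\g$ satisfies $D\e(1)=\e(\lambda+O(1))$ and $Ds\in sO$. So $D\lambda$ is a polynomial of degree at most one. Since $D$ preserves $\Delta$, this polynomial vanishes at $p_0$. Since $D$ preserves the two orders $A+A\Gamma_0$ and $A+A\Gamma_1$, it preserves the annihilator of their sum modulo their intersection. So the polynomial also vanishes at $\beta$, and $D\lambda=0$.

By \eqref{adm}, $D$ is induced by an operator $\delta=D+X$ on $\Kb(\lambda)^2$ which preserves all $E_{n,m}$ outside $\infty$. Since $D$ preserves $V^\pm$, we have $\delta\varepsilon_\pm=\gamma_\pm\varepsilon_\pm$ with $\gamma_--\gamma_+=\lambda+O(1)$. Subtracting a polynomial from $\delta$, we arrange that $\gamma_+=O(\lambda^{-1})$.

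Then $\delta$ lowers the degree of the monic $\varepsilon_+$-coordinate of $\Psi_{n,m}$, and it multiplies the leading term of the other coordinate by $\lambda$. So $\delta\Psi_{n,m}$ is a section of $E_{n-2,m}$. Comparing the leading $\varepsilon_-$-terms with those of \eqref{three}, we get
\[
\delta\Psi_{n,m}=z_{n-1,m'}z_{n,m'}\Psi_{n-2,m},\qquad m'=m,\ m-1 .
\]
Applying $\delta$ to the two relations \eqref{lax} now gives \eqref{volt}.
\end{proof}

\subsection{Elliptic spectral curve}

\begin{proposition}\label{ell}
If $g=1$, then assertion {\rm(iii)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
\emph{The bundles.} Take $p_0$ as the origin of $C=\C/(\Z+\tau\Z)$, with coordinate $\zeta$. By Proposition~\ref{curve} and Lemma~\ref{codim}, consecutive heads differ only at $\beta$, and by one step. So we may take $b_m=o_{m,\beta}$.

Consider the configuration formed by $a_n$, $b_m$ and the edge at $0$. It has $h^0=0$ and $h^1=1$. It contains two bundles, and we let $E_{n,m}$ be the one of odd degree. The edge marks a line in the fibre of $E_{n,m}$ at $0$. Preserving this line is one linear condition, so the traceless endomorphisms of $E_{n,m}$ form a space of dimension at most one. A decomposable bundle of odd degree has at least two. Hence $E_{n,m}$ is indecomposable.

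We choose the twists so that $E_{n,m}\subset E_{n+1,m}$ has colength one at $0$ and $\alpha$, and $E_{n,m}\subset E_{n,m+1}$ has colength one at $0$ and $\beta$. By \cite{atiyah}, an indecomposable rank two bundle of odd degree is determined by its determinant. After a common twist we therefore have
\[
E_{n,m}\cong E\otimes\mathcal O(\alpha/2)^n\otimes\mathcal O(\beta/2)^m,
\]
where $E$ is defined over $\C$. Moreover $\End E$ is the sum of the four line bundles of order dividing two \cite{atiyah}. On the universal cover these are spanned by $\sigma_0=1$ and the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Write the marked line of $E_{n,m}$ as $\mathbf w_{n,m}=(w_{n,m},1)^T$.

\emph{The point transformation.} We have $w_{n,m}\notin\mathbb P^1(\C)$, since otherwise $H^1=0$. The automorphisms of $\mathbb P(E)$ act by $w\mapsto\pm w^{\pm1}$. So $\varphi=w_{0,0}^2+w_{0,0}^{-2}$ is an invariant of the pair $(\Gamma,\p_0)$, which is defined over $K_0$. Hence $\varphi\in K_0\setminus\C$, and $w_{n,m}^2+w_{n,m}^{-2}=T^nS^m\varphi$.

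The elements $\eta\in\e(O)+\f(s^\ell O)\subset\p_0$ have class zero. By Lemma~\ref{ks}, $\hat\eta$ extends to a derivation preserving $\End E$ and the marked line. Since $E$ has no traceless endomorphisms, this extension is the coefficientwise one. So $\hat\eta(w_{0,0})=0$. These fields kill $u_{0,0}$ and take arbitrary values on the $u_{n,0}$ with $n\ne0$. Thus $\varphi$ depends on $u_{0,0}$ alone.

\emph{The equation.} Let $(\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3)$ be the Jacobi functions $(\theta_1,\theta_4,\theta_3,\theta_2)$. The inclusion $E_{0,0}\subset E_{1,0}$ is a section of $\End E\otimes\mathcal O(\alpha/2)$. It therefore has the form
\[
\mathsf L(\zeta)=\sum_{i=0}^3W_i(\zeta)\,c_i\sigma_i,\qquad W_i(\zeta)=\frac{\vartheta_i(\zeta-\alpha/2)}{\vartheta_i(-\alpha/2)} .
\]
The matrix $\mathsf L(0)$ has kernel $\mathbf w_{0,0}$ and image $\mathbf w_{1,0}$. So, up to a common factor, $c_i=\mathbf w_{0,0}^\perp\sigma_i\mathbf w_{1,0}$, where $\mathbf w^\perp=(1,-w)$. Only $\vartheta_0$ is odd. Hence $\mathsf L(\alpha)=\mathsf L(0)-\tr\mathsf L(0)$, and this matrix has kernel $\mathbf w_{1,0}$.

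In the same way the inclusion $E_{n,m}\subset E_{n,m+1}$ has kernel $\mathbf w_{n,m+1}$ at $\zeta=\beta$. The inclusions around a square commute. So $\mathsf L(\beta)$ maps $\mathbf w_{0,1}$ into the line $\mathbf w_{1,1}$:
\[
\sum_{i=0}^3W_i(\beta)\,(\mathbf w_{1,1}^\perp\sigma_i\mathbf w_{0,1})(\mathbf w_{0,0}^\perp\sigma_i\mathbf w_{1,0})=0 .
\]
Written out, this is
\begin{multline*}
(W_0+W_3)(w_{0,0}w_{1,1}+w_{1,0}w_{0,1})-(W_0-W_3)(w_{0,0}w_{0,1}+w_{1,0}w_{1,1})\\
-(W_1+W_2)(w_{0,0}w_{1,0}+w_{0,1}w_{1,1})+(W_1-W_2)(1+w_{0,0}w_{1,0}w_{0,1}w_{1,1})=0 .
\end{multline*}
The four coefficients are Baxter's eight-vertex weights \cite{baxter}. Put $H(\zeta)=\theta_1(\zeta|2\tau)/\theta_4(\zeta|2\tau)$. The product formulas for theta functions give
\begin{multline*}
(W_0+W_3):(W_0-W_3):(W_1+W_2):(W_1-W_2)\\
=-H(\alpha-\beta):H(\beta):-H(\alpha):H(\alpha)H(\beta)H(\alpha-\beta).
\end{multline*}
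After a rescaling of the argument we have $H=\sqrt\kappa\,\sn$, and we obtain \eqref{Q4}. Its coefficients are finite and nonzero, because $0$, $\alpha$, $\beta$ are distinct points of $C$. The computation is the same on every square.
\end{proof}

Propositions~\ref{dich}, \ref{nil}, \ref{curve}, \ref{rat} and \ref{ell} together prove Theorem~\ref{main}.

\section{Concluding remarks}\label{s7}

For an equation without first integrals which is not linearizable, a single three-point symmetry forces a $2\times2$ Lax pair on a curve of genus zero or one. The special position of (Q4) noticed in \cite{lpsy} is therefore independent of affine linearity and of consistency around a cube. It comes from the inequality $3(1-g)-\epsilon\ge-1$ in the proof of Proposition~\ref{curve}. On a rational curve this inequality leaves room for modifications of the qd scheme. On an elliptic curve it is an equality, and (Q4) is the only possibility.

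Theorem~\ref{main} is a classification up to transformations. It does not enumerate the equations of types (i) and (ii) up to point transformations, and it does not treat equations with first integrals.

The autonomy of the symmetry is used in \eqref{Tx} and \eqref{parity}. There are autonomous equations whose three-point symmetries depend explicitly on the site, and equations whose lowest symmetries involve five points \cite{gy12,ggy}. These lie outside the theorem. For symmetries of higher order we expect loop algebras of higher rank to take the place of the one found in Proposition~\ref{dich}.

\end{document}
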